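\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\rd{{\mathrm d}}
\def\re{{\mathrm e}}
\def\ri{{\mathrm i}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\bsigma{{\boldsymbol\sigma}}
\newcommand{\per}{{\rm per}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\title[A short proof of bulk-edge correspondence for dislocations]
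{A short proof of bulk-edge correspondence for dislocations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Gontier's theorem on dislocated periodic Schr\"odinger operators: in the $n$-th gap, the bulk index, the Chern number, the edge index and two spectral flows all equal $n$. Four of these integers are read off from the phase of a decaying solution. The fifth follows from an identity between the Berry curvature and the particle density. The phase argument also covers Dirac operators.
\end{abstract}

\maketitle

\section{Introduction}

Bulk-edge correspondence predicts the states carried by the boundary of a medium from an integer attached to the infinite medium~\cite{Hat93}. For a dislocation in a one-dimensional crystal, Gontier~\cite{Gon20} defined five indices and showed that each of them is the number of bands below the energy. The purpose of this note is to give a simpler proof, with the same definitions and hypotheses.

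\subsection*{Main result in the Schr\"odinger case}

Let $V \in W^{1,1}_\loc(\R)$ be real and $1$-periodic (see Remark~\ref{rem:rough} for $V \in L^1_\loc$). Let $\chi \in L^\infty(\R)$ be real, equal to $1$ on $(-\infty,-L)$ and to $0$ on $(L,\infty)$. Three $1$-periodic families of operators are involved:
\begin{itemize}
\item the bulk operator $H(t) := -\partial_{xx}^2 + V(x-t)$, with domain $H^2(\R)$;
\item the domain wall operator $H^\sharp_\chi(t) := -\partial_{xx}^2 + V^\chi_t$, with domain $H^2(\R)$, where
\[
V^\chi_t := \chi V + (1-\chi) V(\cdot - t);
\]
\item the Dirichlet operator $H^\sharp_D(t) := -\partial_{xx}^2 + V(x-t)$, with domain $H^2(\R^+) \cap H^1_0(\R^+)$.
\end{itemize}
Let $H(t,k)$ be the operator $-\partial_{xx}^2 + V(x-t)$ on $L^2([0,1])$ whose domain consists of the functions $f \in H^2_\loc(\R)$ with $f(x+1) = \re^{2\ri\pi k} f(x)$. Its eigenvalues $\varepsilon_1(k) \le \varepsilon_2(k) \le \cdots$ do not depend on $t$. By the Bloch decomposition~\cite[Section XIII.16]{RS78}, $\sigma(H(t))$ is the union of the intervals $\varepsilon_j([0,1])$, $j \ge 1$. The $n$-th gap is $g_n := (\max \varepsilon_n, \min \varepsilon_{n+1})$, with $\varepsilon_0 := -\infty$, and it is called open if it is not empty.

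Fix $E \in g_n$ and $x \in \R$. For a non-zero real solution $u$ of a Schr\"odinger equation, put
\[
\theta[u,x] := \frac{u'(x) - \ri u(x)}{u'(x) + \ri u(x)}.
\]
This number has modulus one and depends only on the line spanned by $u$. The indices of~\cite{Gon20} are the following. Our proof also shows that they are well defined.

\medskip
\noindent\underline{\bf Bulk index}. $\cB_n$ is the winding number over one period of $t \mapsto \theta[u_t,x]$, where $u_t$ solves $-u'' + V(\cdot - t)u = Eu$ and is square integrable at $+\infty$. Using $-\infty$ gives the same integer.

\medskip
\noindent\underline{\bf Chern number}. Let $P_n(t,k)$ be the spectral projector of $H(t,k)$ on $(-\infty,E]$, which has rank $n$. With the orientation $\rd k \wedge \rd t$, which is the one used in the computations of~\cite{Gon20},
\[
\Ch(P_n) := \frac{1}{2\ri\pi} \int_0^1\!\!\int_0^1 \Tr\big( P_n [\partial_k P_n, \partial_t P_n] \big) \, \rd k \, \rd t .
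\]

\medskip
\noindent\underline{\bf Edge index}. $\cI^\sharp_{\chi,n}$ is the winding number of $t \mapsto \theta[v_+,x]/\theta[v_-,x]$, where $v_\pm$ solves $-v'' + V^\chi_t v = Ev$ and is square integrable at $\pm\infty$.

\medskip
\noindent\underline{\bf Spectral flows}. The eigenvalues of $H^\sharp_\chi(t)$ in $g_n$ form $C^1$ branches $E_j(t)$. The energy $E$ is \emph{regular} if $E_j'(t) \neq 0$ whenever $E_j(t) = E$. For such an energy, the downward spectral flow is
\begin{equation}\label{eq:flow}
\cS^\sharp_{\chi,n} := - \sum_j \ \sum_{t \in [0,1),\ E_j(t) = E} \sgn E_j'(t).
\end{equation}
The same formula for $H^\sharp_D(t)$ defines $\cS^\sharp_{D,n}$.

\begin{theorem}[Gontier~\cite{Gon20}]\label{th:main}
For every open gap $g_n$, and for all choices of $\chi$, $E$ and $x$ as above,
\[
\boxed{\cB_n = \Ch(P_n) = \cI^\sharp_{\chi,n} = \cS^\sharp_{\chi,n} = \cS^\sharp_{D,n} = n.}
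\]
Moreover, every eigenvalue of $H^\sharp_\chi(t)$ or of $H^\sharp_D(t)$ is simple, and its eigenfunction decays exponentially.
\end{theorem}

In~\cite{Gon20}, the bulk index is expressed as a flow of zeros, and the zeros are counted by means of an auxiliary Dirichlet problem and a deformation of $V$ to $0$. The branches come from operator perturbation theory, and each edge model needs its own Hellmann--Feynman computation to orient the crossings. The Chern number is obtained from a global frame. Parts of the theorem have other proofs. For a sharp interface, $\cS^\sharp_{\chi,n} = n$ was proved by Korotyaev~\cite{Kor00} with complex analysis, and by Hempel and Kohlmann~\cite{HK11} with a large-volume limit. Kellendonk and Zois~\cite{KZ05} identified the Dirichlet flow with a density of zeros, which Sturm's theorem then evaluates. Related models are treated in~\cite{Dro21,Gon21}.

Our proof has three steps.
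\begin{enumerate}
\item A decaying solution has $n$ zeros per period, by a dimension count for one quadratic form. Its phase therefore gains $n$ over a period, which gives $\cB_n$ and $\cI^\sharp_{\chi,n}$.
\item For each edge operator, the eigenvalues are the energies at which a phase $\Phi(t,E)$ is an integer. Since $\Phi$ increases with $E$, the spectral flow is $\Phi(1,E) - \Phi(0,E)$.
\item The Berry curvature is $2\ri\pi$ times the particle density, up to a derivative in $k$. So $\Ch(P_n)$ is the rank of $P_n$.
\end{enumerate}
No oscillation theorem, deformation, large-volume limit or global frame is used, and no perturbation theory is applied to the edge operators.

The ingredients are classical, and our contribution is the short route through them. The phase is Pr\"ufer's angle. The number of zeros is known~\cite{Eas73,JM82}; we obtain it from Courant's nodal argument~\cite[Chapter VI]{CH53} and the Jacobi--Picone identity. The closest precedent for Step~2 is the work of Dohnal, Plum and Reichel~\cite{DPR09}, who use the monotonicity of Pr\"ufer's angle in $E$ to locate the eigenvalues of sharp interfaces. Monotonicity in $E$ also orients the crossings in~\cite{Bal26,Fel26}. Step~3 is a local form of Thouless' observation that a sliding potential carries its filled bands along~\cite{Tho83}; see also~\cite{EGS24}, and~\cite{GO08} for the relation with zeros.

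\subsection*{Main result in the Dirac case}

With $\bsigma_1,\bsigma_2,\bsigma_3$ the Pauli matrices, the Dirac operators of~\cite{Gon20} act on $L^2(\R,\C^2)$ as
\begin{equation}\label{eq:Dirac}
-\ri \bsigma_3 \partial_x + \begin{pmatrix} 0 & \overline{\mu} \\ \mu & 0 \end{pmatrix},
\qquad
\mu = \begin{cases}
\re^{2\ri\pi t}\, V & \text{for the bulk operator } \cD(t),\\
\big(\chi + (1-\chi)\re^{2\ri\pi t}\big) V & \text{for the domain wall } \cD^\sharp_\chi(t).
\end{cases}
\end{equation}
The indices $\cB$, $\cI^\sharp_\chi$ and $\cS^\sharp_\chi$ are defined as before, with $\theta := u^\downarrow/u^\uparrow$ for a decaying solution $(u^\uparrow,u^\downarrow)$.

\begin{theorem}[Gontier~\cite{Gon20}]\label{th:Dirac}
In every open gap of $\cD(0)$,
\[
\boxed{\cB = \cI^\sharp_\chi = \cS^\sharp_\chi = 1.}
\]
Every eigenvalue of $\cD^\sharp_\chi(t)$ is simple, and its eigenfunction decays exponentially. The spectrum of $\cD^\sharp_\chi(\frac12)$ is invariant under $E \mapsto -E$, and it contains the eigenvalue $0$ whenever $0$ lies in a gap of $\cD(0)$.
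\end{theorem}

Section~\ref{sec:facts} introduces phases and counting functions. The two theorems are proved in Sections~\ref{sec:Schr} and~\ref{sec:Dirac}. Two routine regularity checks are left to Section~\ref{sec:reg}, and the Appendix proves the part of Floquet theory that we need.

\section{Preliminary facts and notation}\label{sec:facts}

\subsection{Floquet solutions}

The following standard lemma is proved in Appendix~\ref{app:Floquet}.

\begin{lemma}\label{lem:Floquet}
Consider the equation $-u'' + Vu = Eu$. If $E \in \sigma(H(0))$, no non-zero solution is square integrable at $+\infty$ or at $-\infty$. For $E$ in an open gap, the solutions that are square integrable at $\pm\infty$ are the multiples of a non-zero real solution $u_\pm(E,\cdot)$, and
\begin{equation}\label{eq:Floquet}
u_\pm(E,x+1) = \lambda(E)^{\pm1} u_\pm(E,x), \qquad \lambda(E) \in \R, \quad 0 < |\lambda(E)| < 1.
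\end{equation}
Both $\lambda$ and $u_\pm$ can be taken smooth in $E$.
\end{lemma}

\subsection{The phase of a solution}

Let $u$ be a non-zero real solution of $-u'' + Wu = Eu$, with $W \in L^1_\loc(\R)$ real. The function $z := u' + \ri u$ never vanishes. If $z$ depends continuously on $x$ and on parameters ranging in a convex set, we can write
\[
z = |z| \, \re^{\ri\pi\varphi}, \qquad \text{so that} \qquad \theta[u,x] = \overline{z}/z = \re^{-2\ri\pi\varphi}.
\]
The \emph{phase} $\varphi$ is real, as regular as $z$, and unique up to an even integer. The zeros of $u$ are the points where $\varphi \in \Z$. Two solutions of the same equation are proportional if and only if their phases at a given point differ by an integer.

If $u$ depends smoothly on $E$, then $-\partial_E u'' + (W-E)\partial_E u = u$. Hence the Wronskian $w := \Imag(\overline{z}\,\partial_E z) = u'\,\partial_E u - u\,\partial_E u'$ satisfies
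\begin{equation}\label{eq:Wronskian}
w = \pi |z|^2 \, \partial_E \varphi \qquad \text{and} \qquad w' = u^2 .
\end{equation}

\subsection{Counting functions}

Let $A(t)$ be a $1$-periodic family of self-adjoint operators whose eigenvalues in an open interval $g$ are simple.

\begin{definition}
A \emph{counting function} of degree $d \in \Z$ for this family is a real function $\Phi \in C^1(\R \times g)$ such that
\begin{enumerate}[\rm (a)]
\item $E \in g$ is an eigenvalue of $A(t)$ if and only if $\Phi(t,E) \in \Z$;
\item $\Phi(t+1,E) = \Phi(t,E) + d$;
\item $\partial_E \Phi > 0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
If there is a counting function of degree $d$, then the eigenvalues in $g$ form $C^1$ branches, almost every $E \in g$ is regular, and the spectral flow at every regular energy equals $d$.
\end{lemma}

\begin{proof}
By (c) and the implicit function theorem, for each $j \in \Z$ the set $\{\Phi = j\}$ is the graph of a $C^1$ function $E_j$ on an open subset of $\R$, and $E_j' = -\partial_t\Phi/\partial_E\Phi$. By (a), these graphs are the branches. Almost every $E$ is regular by Sard's theorem. For a regular $E$, the function $\Phi(\cdot,E)$ has a non-zero derivative wherever it meets $\Z$, so it meets $\Z$ finitely many times per period. At each of these times its integer part jumps by $\sgn \partial_t\Phi = -\sgn E_j'$. Thus~\eqref{eq:flow} is the sum of the jumps of $\lfloor \Phi(\cdot,E) \rfloor$ over a period, which is $d$ by (b).
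\end{proof}

\section{Bulk-edge correspondence in the Schr\"odinger case}\label{sec:Schr}

Theorem~\ref{th:main} is the union of the four propositions of this section. We fix an open gap $g_n$, and denote by $\varphi_\pm(E,x)$ the phases of $u_\pm$ on $g_n \times \R$.

\subsection{The bulk index}

\begin{lemma}\label{lem:nodes}
For $E \in g_n$, each of the solutions $u_\pm(E,\cdot)$ has exactly $n$ zeros per period.
\end{lemma}

\begin{proof}
Let $u$ be one of them. Its zeros are simple and, by~\eqref{eq:Floquet}, form a $1$-periodic set, with $m \ge 0$ points per period. On the space $H^1_\per$ of $1$-periodic $H^1_\loc$ functions, consider the quadratic form of $H(0,0) - E$,
\[
q(f) := \int_0^1 |f'|^2 + (V-E)|f|^2 .
\]
The projector $P := P_n(0,0)$ has rank $n$, and $E$ is not an eigenvalue of $H(0,0)$. So for $f \neq 0$ in $H^1_\per$, we have $q(f) < 0$ if $f \in \Ran P$, and $q(f) > 0$ if $f \in \Ker P$.

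\smallskip
\emph{Proof of $m \le n$.} We may assume $m \ge 1$. Let $x_0 < \dots < x_m = x_0 + 1$ be consecutive zeros. For $c \in \C^m$, let $f_c \in H^1_\per$ be equal to $c_j u$ on $[x_{j-1},x_j]$, for $1 \le j \le m$. An integration by parts gives
\[
q(f_c) = \sum_{j=1}^m |c_j|^2 \, \big[ u u' \big]_{x_{j-1}}^{x_j} = 0 .
\]
Hence $Pf_c = 0$ forces $c = 0$, and $c \mapsto Pf_c$ is an injection of $\C^m$ into $\Ran P$.

\smallskip
\emph{Proof of $n \le m$.} Let $f \in \Ran P$ vanish at all the zeros of $u$. Away from these zeros, the $1$-periodic function $h := u'/u$ satisfies $h' = V - E - h^2$, and therefore
\[
|f'|^2 + (V-E)|f|^2 = |f' - hf|^2 + \big( h|f|^2 \big)' .
\]
The last term integrates to zero over a period. If $m = 0$, this follows from periodicity. If $m \ge 1$, it holds because $h|f|^2$ tends to $0$ at each zero of $u$, as $f$ is $C^1$ and the zero is simple. So $q(f) \ge 0$, which forces $f = 0$. Evaluation at the zeros is thus an injection of $\Ran P$ into $\C^m$.
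\end{proof}

\begin{proposition}\label{prop:bulk}
We have $\cB_n = n$. More precisely,
\begin{equation}\label{eq:gain}
\varphi_\pm(E,x+1) = \varphi_\pm(E,x) + n .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:Floquet}, the difference $\varphi_\pm(E,x+1) - \varphi_\pm(E,x)$ is an integer. Near a zero $x_0$ of $u_\pm$ we have $\tan(\pi\varphi_\pm) = u_\pm/u_\pm' \sim x - x_0$. So $\lfloor \varphi_\pm \rfloor$ jumps by $+1$ at each zero and is constant between zeros, and~\eqref{eq:gain} follows from Lemma~\ref{lem:nodes}. The decaying solutions for $H(t)$ are $u_\pm(E,\cdot - t)$. For them $\theta = \re^{-2\ri\pi\varphi_\pm(E,x-t)}$, whose winding number in $t$ is $n$ for both signs.
\end{proof}

\subsection{The Chern number}

\begin{proposition}\label{prop:Chern}
The map $P_n$ is $C^1$, and $\Ch(P_n) = n$.
\end{proposition}

\begin{proof}
Locally in $k$, choose an orthonormal basis $\psi_1(k,\cdot),\dots,\psi_n(k,\cdot)$ of $\Ran P_n(0,k)$ which is smooth in $k$ with values in $H^1_\loc(\R)$ (see Section~\ref{ssec:frames}). The density $\rho$ and the function $J$ given by
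\[
\rho(k,x) := \sum_{j=1}^n |\psi_j(k,x)|^2, \qquad J(k) := \sum_{j=1}^n \int_0^1 \overline{\psi_j}\,\psi_j' \, \rd x
\]
do not depend on the basis. They are therefore globally defined and $1$-periodic in $k$.

The restrictions $\Psi_j$ of $\psi_j(k,\cdot - t)$ to $[0,1]$ form an orthonormal basis of $\Ran P_n(t,k)$. They are $C^1$ in $(t,k)$ with values in $L^2([0,1])$, so $P_n$ is $C^1$. Differentiating $P_n\Psi_j = \Psi_j$ gives $(\partial P_n)\Psi_j = (1-P_n)\partial\Psi_j$, which leads to the usual formula for the Berry curvature:
\[
F := \Tr\big( P_n[\partial_k P_n,\partial_t P_n] \big)
= 2\ri \Imag \sum_j \langle \partial_k\Psi_j, (1-P_n)\partial_t\Psi_j \rangle
= 2\ri \Imag \sum_j \langle \partial_k\Psi_j, \partial_t\Psi_j \rangle .
\]
The term we dropped is real, since it equals $\Tr(M_k^* M_t)$ for the skew-Hermitian matrices $M_\bullet := (\langle \Psi_i,\partial_\bullet\Psi_j \rangle)_{i,j}$. As $\partial_t\Psi_j = -\psi_j'(k,\cdot - t)$, we obtain
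\[
F = \sum_j \int_{-t}^{1-t} \Big( \overline{\psi_j'}\,\partial_k\psi_j - \overline{\partial_k\psi_j}\,\psi_j' \Big) \rd x
= \sum_j \int_{-t}^{1-t} \Big( \partial_x\big( \overline{\psi_j}\,\partial_k\psi_j \big) - \partial_k\big( \overline{\psi_j}\,\psi_j' \big) \Big) \rd x .
\]
Now $\psi_j(k,x+1) = \re^{2\ri\pi k}\psi_j(k,x)$. So $\overline{\psi_j}\,\psi_j'$ is $1$-periodic in $x$, while $\overline{\psi_j}\,\partial_k\psi_j$ gains $2\ri\pi|\psi_j(k,x)|^2$ between $x$ and $x+1$. This gives
\[
F(t,k) = 2\ri\pi\,\rho(k,-t) - J'(k).
\]
It remains to integrate, using $\int_0^1 \rho(k,-t)\,\rd t = n$ and $\int_0^1 J'(k)\,\rd k = 0$.
\end{proof}

\subsection{Edge modes and the edge index}

For $t \in \R$ and $E \in g_n$, let $v_\pm(t,E,\cdot)$ be the solutions of $-v'' + V^\chi_t v = Ev$ on $\R$ determined by
\[
v_+(t,E,x) = u_+(E,x-t) \quad \text{for } x \ge L, \qquad v_-(t,E,x) = u_-(E,x) \quad \text{for } x \le -L .
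\]
By Lemma~\ref{lem:Floquet}, $v_\pm$ spans the solutions that are square integrable at $\pm\infty$. The pairs $(v_\pm,v_\pm')$ are continuous in $(t,E,x)$, smooth in $E$ and $C^1$ in $(t,E)$ (see Section~\ref{ssec:param}). We choose their phases $\varphi^\sharp_\pm$ on $\R \times g_n \times \R$ so that
\begin{equation}\label{eq:tails}
\varphi^\sharp_+(t,E,x) = \varphi_+(E,x-t) \quad \text{for } x \ge L, \qquad
\varphi^\sharp_-(t,E,x) = \varphi_-(E,x) \quad \text{for } x \le -L .
\end{equation}
For a fixed $x \in \R$, we set
\[
\Phi_\chi(t,E) := \varphi^\sharp_-(t,E,x) - \varphi^\sharp_+(t,E,x), \qquad \Phi_D(t,E) := -\varphi_+(E,-t).
\]

\begin{proposition}\label{prop:edge}
We have $\Phi_\chi(t+1,E) = \Phi_\chi(t,E) + n$, and $\cI^\sharp_{\chi,n} = n$. All eigenvalues of $H^\sharp_\chi(t)$ and $H^\sharp_D(t)$ are simple, with exponentially decaying eigenfunctions.
\end{proposition}

\begin{proof}
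The equation is $1$-periodic in $t$, hence so are the lines spanned by $v_\pm$. Therefore $\varphi^\sharp_\pm(t+1,E,y) - \varphi^\sharp_\pm(t,E,y)$ is an integer, and by continuity it does not depend on $y$. Evaluating at $y = \pm L$ with~\eqref{eq:tails} and~\eqref{eq:gain}, we find $-n$ for $\varphi^\sharp_+$ and $0$ for $\varphi^\sharp_-$. This proves the first identity. The second follows from $\theta[v_+,x]/\theta[v_-,x] = \re^{2\ri\pi\Phi_\chi}$.

Let now $f$ be an eigenfunction of either edge operator, with an arbitrary eigenvalue $E \in \R$. Near $+\infty$, $f$ is a non-zero square integrable solution of the translated periodic equation. By Lemma~\ref{lem:Floquet}, $E$ lies in some open gap and $f$ is a multiple of $u_+(E,\cdot - t)$ near $+\infty$. Uniqueness for the Cauchy problem shows that $E$ is simple. For the domain wall, $f$ is likewise a multiple of $u_-(E,\cdot)$ near $-\infty$. In both cases $|f(y)| \le C|\lambda(E)|^{|y|}$ by~\eqref{eq:Floquet}.
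\end{proof}

\subsection{The two spectral flows}

\begin{proposition}\label{prop:flows}
$\Phi_\chi$ and $\Phi_D$ are counting functions of degree $n$ for $H^\sharp_\chi$ and $H^\sharp_D$ in $g_n$. Consequently, $\cS^\sharp_{\chi,n} = \cS^\sharp_{D,n} = n$.
\end{proposition}

\begin{proof}
(a) The energy $E$ is an eigenvalue of $H^\sharp_\chi(t)$ if and only if $v_+$ and $v_-$ are proportional, that is $\Phi_\chi \in \Z$. It is an eigenvalue of $H^\sharp_D(t)$ if and only if $u_+(E,-t) = 0$, that is $\Phi_D \in \Z$.

(b) This is Proposition~\ref{prop:edge} for $\Phi_\chi$, and~\eqref{eq:gain} for $\Phi_D$.

(c) By~\eqref{eq:Floquet}, the Wronskian $w$ of $u_\pm$ satisfies $w(x+1) = \lambda^{\pm2}w(x)$, because the terms containing $\partial_E\lambda$ cancel. So it tends to $0$ at $\pm\infty$, and the same holds for the Wronskian of $v_\pm$. Integrating~\eqref{eq:Wronskian} gives
\[
\pi\,\partial_E\varphi^\sharp_+ = -\frac{\int_x^{\infty} v_+^2}{v_+(x)^2 + v_+'(x)^2} < 0,
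\qquad
\pi\,\partial_E\varphi^\sharp_- = \frac{\int_{-\infty}^x v_-^2}{v_-(x)^2 + v_-'(x)^2} > 0,
\]
and in the same way $\partial_E\varphi_+ < 0$. Hence $\partial_E\Phi_\chi > 0$ and $\partial_E\Phi_D > 0$. We conclude with Lemma~\ref{lem:count}.
\end{proof}

\begin{remark}[Rough potentials]\label{rem:rough}
The derivative of $V$ serves only to make the branches $C^1$, as definition~\eqref{eq:flow} requires. Suppose that $V$ is merely periodic and locally integrable, and define the operators by their forms. Propositions~\ref{prop:bulk}, \ref{prop:Chern} and~\ref{prop:edge} hold with the same proofs, and $\Phi = \Phi_\chi$ or $\Phi_D$ is continuous and satisfies (a), (b) and (c).

The flow is then defined by a partition, as in~\cite{Phi96,HK11}. Choose $0 = t_0 < \dots < t_r = 1$ and energies $a_1,\dots,a_r \in g_n$ such that $a_i$ is not an eigenvalue for $t \in [t_{i-1},t_i]$, and put $a_{r+1} := a_1$. The flow is the sum over $i$ of the number of eigenvalues between $a_i$ and $a_{i+1}$ at time $t_i$, counted with the sign of $a_{i+1} - a_i$. With $N := \lfloor\Phi\rfloor$, the $i$-th term is
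\[
N(t_i,a_{i+1}) - N(t_i,a_i) = N(t_i,a_{i+1}) - N(t_{i-1},a_i),
\]
and the sum telescopes to $N(1,a_1) - N(0,a_1) = n$. So Theorem~\ref{th:main} holds in this case too.
\end{remark}

\section{The Dirac case}\label{sec:Dirac}

We now prove Theorem~\ref{th:Dirac}.

\subsection{The three indices}

The vector $(z,\overline z)$ solves the eigenvalue equation of~\eqref{eq:Dirac} if and only if
\begin{equation}\label{eq:z}
z' = \ri\,(Ez - \overline{\mu}\,\overline{z}),
\end{equation}
and such vectors span all the solutions over $\C$. This $z$ takes the place of $u' + \ri u$: writing $z = |z|\re^{\ri\pi\varphi}$, we again have $\theta = \re^{-2\ri\pi\varphi}$.

Equation~\eqref{eq:z} is a real linear system with zero trace on $\C \simeq \R^2$. By the Bloch decomposition~\cite{BES13}, $E \in \sigma(\cD(0))$ if and only if the transfer matrix for $\mu = V$ has an eigenvalue of modulus one. So Lemma~\ref{lem:Floquet} holds with the same proof, and provides solutions $z_\pm$ with phases $\varphi_\pm$.

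The decaying solutions for $\cD(t)$ are $\re^{-\ri\pi t}z_\pm$. Their phases $\varphi_\pm(E,x) - t$ lose $1$ over a period in $t$, so $\cB = 1$. Next, for $w = \Imag(\overline z\,\partial_E z)$, equation~\eqref{eq:z} gives
\[
w' = \Imag\Big( \ri|z|^2 + \ri\mu z\,\partial_E z - \ri\,\overline{\mu z\,\partial_E z} \Big) = |z|^2 .
\]
The proofs of Propositions~\ref{prop:edge} and~\ref{prop:flows} therefore apply to $\cD^\sharp_\chi$, with $\varphi_+(E,x) - t$ instead of $\varphi_+(E,x-t)$ in~\eqref{eq:tails}, and $|z|^2$ instead of $u^2$ in~\eqref{eq:Wronskian}. They give simplicity, exponential decay, and a counting function of degree $1$. Hence $\cI^\sharp_\chi = \cS^\sharp_\chi = 1$.

\subsection{The zero mode}

At $t = \frac12$, the function $\mu = (2\chi-1)V$ is real. The operator then anticommutes with $\bsigma_2$, so its spectrum is symmetric. For real $\mu$ and $E = 0$, equation~\eqref{eq:z} has the explicit solutions of Jackiw and Rebbi~\cite{JR76},
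\[
z(x) = \re^{\pm\ri\pi/4}\exp\Big( \mp\int_0^x \mu \Big).
\]
Suppose that $0$ lies in a gap of $\cD(0)$. Then $\kappa := \int_0^1 V$ is not zero, since otherwise these solutions would be periodic for $\mu = V$. For $\mu = (2\chi-1)V$ we have $\int_0^x \mu = -\kappa|x| + O(1)$, so one of the two solutions decays exponentially at both ends. \qed

\section{Proofs of the regularity statements}\label{sec:reg}

\subsection{Solutions depending on parameters}\label{ssec:param}

Consider $Y' = AY$ with $Y(x_0) = Y_0$, on a compact interval $I \ni x_0$. The $j$-th term of the Picard series is linear in $Y_0$, is a homogeneous polynomial of degree $j$ in $A$, and is bounded by $|Y_0|\,\|A\|_{L^1(I)}^j/j!$. Hence $Y \in C(I)$ is an analytic function of $Y_0$ and of $A \in L^1(I)$, and the equation may be differentiated with respect to parameters.

This gives all the smoothness in $E$ used above. Since $V$ is continuous, $(u_\pm,u_\pm')$ is $C^1$ in $(E,x)$. So the Cauchy data of $v_\pm$ at $\pm L$ are $C^1$ in $(t,E)$. The coefficient $V^\chi_t - E \in L^1(I)$ is also $C^1$ in $(t,E)$, because $V' \in L^1_\loc$ and $\chi$ is bounded. Thus $(t,E) \mapsto (v_\pm,v_\pm') \in C(I)$ is $C^1$. If $V$ is only in $L^1_\loc$, the same argument gives continuity in $(t,E)$.

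\subsection{Local bases}\label{ssec:frames}

Conjugation by $\re^{2\ri\pi kx}$ turns $H(0,k)$ into $(-\ri\partial_x + 2\pi k)^2 + V$. This is a polynomial in $k$ whose coefficients are bounded operators from $H^1_\per$ to its dual, even for $V \in L^1_\loc$. Fix $k_0$, and a circle that separates the $n$ lowest eigenvalues at $k_0$ from the others. For $k$ near $k_0$, the resolvent on this circle is smooth in $k$ as an operator from $L^2([0,1])$ to $H^1_\per$. By Cauchy's formula, so is the spectral projector. Applying it to a basis of its range at $k_0$, orthonormalising and multiplying by $\re^{2\ri\pi kx}$ produces the functions $\psi_j$.

\appendix

\section{The transfer matrix}\label{app:Floquet}

We prove Lemma~\ref{lem:Floquet}. The shift $T_E : u \mapsto u(\cdot+1)$ acts on the two-dimensional space of complex solutions of $-u'' + Vu = Eu$. In the coordinates $(u(0),u'(0))$, it is a real matrix, smooth in $E$. Its determinant is $1$, because the Wronskian of two solutions is constant. By definition, $E$ is an eigenvalue of $H(0,k)$ if and only if $\re^{2\ri\pi k}$ is an eigenvalue of $T_E$. So $E \in \sigma(H(0))$ if and only if both eigenvalues of $T_E$ have modulus one.

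The solutions that are square integrable at $+\infty$ form a $T_E$-invariant subspace. If it is not zero, it contains an eigenvector, whose eigenvalue cannot have modulus one. The same holds at $-\infty$, which proves the first assertion.

In a gap, the eigenvalues are $\lambda^{\pm1}$ with $0 < |\lambda| < 1$. They have different moduli, so they are real and simple. They therefore depend smoothly on $E$, and over an interval we can choose smooth real unit eigenvectors $u_\pm$. By~\eqref{eq:Floquet}, $u_\pm$ is square integrable at $\pm\infty$ and $u_\mp$ is not. Since $(u_+,u_-)$ is a basis of solutions, the lemma follows. \qed

\begin{thebibliography}{DPR09}

\bibitem[Bal26]{Bal26}
{\sc G.~Bal}, {\em A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems}, arXiv:2610.05616 (2026).

\bibitem[BES13]{BES13}
{\sc B.~M. Brown, M.~S.~P. Eastham, and K.~M. Schmidt}, {\em Periodic Differential Operators}, Birkh\"auser, 2013.

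\bibitem[CH53]{CH53}
{\sc R.~Courant and D.~Hilbert}, {\em Methods of Mathematical Physics, Vol.~I}, Interscience, 1953.

\bibitem[DPR09]{DPR09}
{\sc T.~Dohnal, M.~Plum, and W.~Reichel}, {\em Localized modes of the linear periodic Schr\"odinger operator with a nonlocal perturbation}, SIAM J. Math. Anal., 41 (2009), pp.~1967--1993; arXiv:0811.4514.

\bibitem[Dro21]{Dro21}
{\sc A.~Drouot}, {\em The bulk-edge correspondence for continuous dislocated systems}, Ann. Inst. Fourier, 71 (2021), pp.~1185--1239.

\bibitem[Eas73]{Eas73}
{\sc M.~S.~P. Eastham}, {\em The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem[EGS24]{EGS24}
{\sc T.~Esslinger, G.~M. Graf, and F.~Santi}, {\em Galilei covariance of the theory of Thouless pumps}, arXiv:2408.14579 (2024).

\bibitem[Fel26]{Fel26}
{\sc D.~Felbacq}, {\em Zak phase, pole--zero invariants and the Maslov index of Bloch Cauchy lines in one-dimensional periodic media}, arXiv:2611.09419 (2026).

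\bibitem[GO08]{GO08}
{\sc G.~M. Graf and G.~Ortelli}, {\em Comparison of quantization of charge transport in periodic and open pumps}, Phys. Rev. B, 77 (2008), 033304; arXiv:0709.3033.

\bibitem[Gon20]{Gon20}
{\sc D.~Gontier}, {\em Edge states in ordinary differential equations for dislocations}, J. Math. Phys., 61 (2020), 043507; arXiv:1908.01377.

\bibitem[Gon21]{Gon21}
{\sc D.~Gontier}, {\em Edge states for second order elliptic operators in a channel}, arXiv:2102.00275 (2021).

\bibitem[Hat93]{Hat93}
{\sc Y.~Hatsugai}, {\em Chern number and edge states in the integer quantum Hall effect}, Phys. Rev. Lett., 71 (1993), p.~3697.

\bibitem[HK11]{HK11}
{\sc R.~Hempel and M.~Kohlmann}, {\em A variational approach to dislocation problems for periodic Schr\"odinger operators}, J. Math. Anal. Appl., 381 (2011), pp.~166--178.

\bibitem[JM82]{JM82}
{\sc R.~Johnson and J.~Moser}, {\em The rotation number for almost periodic potentials}, Commun. Math. Phys., 84 (1982), pp.~403--438.

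\bibitem[JR76]{JR76}
{\sc R.~Jackiw and C.~Rebbi}, {\em Solitons with fermion number $1/2$}, Phys. Rev. D, 13 (1976), p.~3398.

\bibitem[Kor00]{Kor00}
{\sc E.~Korotyaev}, {\em Lattice dislocations in a 1-dimensional model}, Commun. Math. Phys., 213 (2000), pp.~471--489.

\bibitem[KZ05]{KZ05}
{\sc J.~Kellendonk and I.~P. Zois}, {\em Rotation numbers, boundary forces and gap labelling}, J. Phys. A, 38 (2005), pp.~3937--3946.

\bibitem[Phi96]{Phi96}
{\sc J.~Phillips}, {\em Self-adjoint Fredholm operators and spectral flow}, Can. Math. Bull., 39 (1996), pp.~460--467.

\bibitem[RS78]{RS78}
{\sc M.~Reed and B.~Simon}, {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[Tho83]{Tho83}
{\sc D.~J. Thouless}, {\em Quantization of particle transport}, Phys. Rev. B, 27 (1983), p.~6083.

\end{thebibliography}

\end{document}
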